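\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sled}{Corollary}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\upa}{{\uparrow}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dt}{\mathrm{det}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
\Large The finite basis property and its failure for irreducible
representations of the symmetric groups
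\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shchigolev proved that, under a condition on $\lm$, the modules
$D^{\lm+(k^n)}$ with large $k$ have no extensions with irreducible modules
having fewer than $n$ rows, and deduced that they are finitely based.
We show that without the condition both assertions are false, for every
$n\ge3$ and in every positive characteristic. For $n<p$ we identify the
exact threshold for $k$, and we show that it is at most $p$ whenever
deleting the first or the last row of $\lm$ gives a weight of the
fundamental alcove.
\end{abstract}

\section{Introduction}\label{s:0}

Let $K$ be an algebraically closed field of characteristic $p>0$,
$E$ the natural module of $G=GL_n(K)$, and $\Sigma_r$ the symmetric group
of degree $r$. Let $\Lambda_r^+$ be the set of partitions of $r$ into at most
$n$ parts. We call $\lm\in\Lambda^+_r$ {\it degenerate} if $\lm_n=0$.
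The Specht module $S^\lm$ is the space of highest weight vectors of weight
$\lm$ in $E^{\otimes r}$. For $p$-regular $\lm$ it has a unique maximal
submodule $P^\lm$, and $D^\lm=S^\lm/P^\lm$. If $V\subset E^{\otimes r}$ is a
$K\Sigma_r$-submodule, then $V\upa$ is the $K\Sigma_{r+n}$-module generated by
$V\otimes\dt$, where $\dt\subset E^{\otimes n}$ is the line spanned by the
antisymmetrized basis.

For a nondegenerate $p$-regular $\lm\in\Lambda_r^+$ consider two properties.
\begin{itemize}
\item[(E)] Every $K\Sigma_r$-module of length $2$ with factors $D^\lm$ and
$D^\mu$, where $\mu$ is degenerate, splits.
\item[(F)] $P^{\lm-(1^n)}\upa=P^\lm$.
\end{itemize}
The class $D^{\lm+(k^n)}$, $k\in\mathbb N$, is {\it finitely based} if (F)
holds for $\lm+(k^n)$ for all large $k$.

The main theorem of Shchigolev's paper~\cite{S} gives (E), and hence (F), for
$\lm+(k^n)$ when $k\ge r^2/n+(2r+1)a+a^2n$. It assumes that $\lm$ satisfies a
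hypothesis on tensor products of tilting modules (Condition~1 of~\cite{S},
which supplies $a$). This hypothesis is verified there for $n=2$, and for
$n<p$ and $\lm_1-\lm_n\le p-n$. For these two classes the extensions are now
known exactly when $p>2$, by Kleshchev and Sheth~\cite{KS} and by
Shchigolev~\cite{S1}. Upper bounds for the alcove next to the fundamental one
are given in~\cite{S2}. The natural question is whether a hypothesis on $\lm$
is needed at all. For (F) this is a case of the following problem
(\cite{S0}; Problem~2 of~\cite{S}), which has a positive answer for $n=2$
by~\cite[Theorem~6]{S0}.

\medskip\noindent{\bf Stabilization problem.} {\it
Suppose that $0\le q_1<q_2<\cdots$ and that submodules
$V_i\subset S^{\lm+(q_i^n)}$ satisfy $V_i\upa^{q_{i+1}-q_i}\subset V_{i+1}$.
Must all but finitely many of these inclusions be equalities?}\medskip

In Section~\ref{s:2} we replace Condition~1 by an invariant $d(\lm)$, the
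{\it depth}. For $n<p$ it is exactly the largest length of the last row for
which (E) or (F) fails in the class of $\lm$. Theorem~\ref{t:1} in
Section~\ref{s:3} shows that if $3\le n<p$ and
$$
\lm_1-\lm_{n-1}\le p-n+1\quad\mbox{or}\quad\lm_2-\lm_n\le p-n+1,
$$
then (E) and (F) hold as soon as $\lm_n>p$. This region consists of infinitely
many alcoves. The bound is independent of $\lm$ and $n$, and it is best
possible for $n=3$.

Our main result is Theorem~\ref{t:2} in Section~\ref{s:5}: {\it for every
$n\ge3$ and every $p$ there is a $\lm$ such that (E) and (F) fail for
$\lm+(k^n)$ for infinitely many $k$}. In particular the stabilization problem
has a negative answer for all $n\ge3$. For $p\ge2n-2$ such $\lm$ have positive
lower density. For $n=3$ and $p\ge5$ the partition $(2p-1,p-1,0)$ is a
counterexample with the least possible $\lm_1-\lm_3$. The examples are built in
Section~\ref{s:4}. The first two were suggested by the billiards conjecture of
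Lusztig and Williamson~\cite{LW}, in which small weights recur in arbitrarily
large tilting modules along a wall. We do not use that conjecture.

\section{Preliminaries}\label{s:1}

Let $\Lambda^+$ be the set of dominant weights of $G$, with the dominance order
$\trianglelefteq$, and let $\ep_1,\ldots,\ep_n$ be the weights of the basis
$v_1,\ldots,v_n$ of $E$. Put $\rho=(n-1,\ldots,1,0)$, $\hat\lm=\lm+\rho$ and
$$
\ell(\lm)=\sum_{i<j}\lfloor(\hat\lm_i-\hat\lm_j)/p\rfloor .
$$
We write $L(\lm)$, $\Delta(\lm)$, $\nabla(\lm)$, $T(\lm)$ for the simple, Weyl,
induced and indecomposable tilting modules, $\Gamma^m$ for divided powers,
$\tau$ for contravariant duality and $G_1$ for the Frobenius kernel.
The {\it content} of $\lm$ is the multiset of residues of the $\hat\lm_i$
modulo $p$. The weight $\lm$ is {\it singular} if two residues coincide.
Modules split according to content, and we call the resulting subcategories
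{\it blocks}. Weights of equal content and degree are {\it linked}.

Let $Q=LU$ be the stabilizer of the line $\chi=Kv_n$, with Levi factor
$L=GL_{n-1}\times GL_1$. The Lie algebra $\fu$ of $U$ satisfies
$\fu^*=(E/\chi)\otimes\chi^{-1}$. For $L$ we use the same $\rho$, and we define
$\ell_L$ by summing over $i<j<n$.

A {\it functor} will mean a $K$-linear functor from the category $\T$ of
tilting modules to finite dimensional spaces. The dual of $F$ is
$T\mapsto F(T^\tau)^*$. Let $\sD_\lm$ be the simple head of
$\Hom(T(\lm),-)$. It is self-dual, and $\dim\sD_\lm(T)$ is the multiplicity of
$T(\lm)$ as a summand of $T$. Put $\sS_\lm=\Hom(\Delta(\lm),-)$ and let
$\sP_\lm$ be the kernel of $\sS_\lm\to\sD_\lm$.

We use the following known facts; see \cite[II.6, II.7, II.10, II.E]{J},
\cite{D} and \cite[Section~2]{G}.

\begin{enumerate}
\item\label{f:1}
Tilting modules are determined by their characters and are stable under tensor
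products, duals and restriction to Levi subgroups. The bounded derived category
of finite dimensional $G$-modules is the homotopy category of $\T$. Each of its
objects $X$ has a unique {\it minimal complex} $X^\bullet$ of tilting modules.
We put $H^iF(X)=H^i(F(X^\bullet))$. There are long exact sequences in both $F$
and $X$, and minimality means that $H^i\sD_\lm(X)=\sD_\lm(X^i)$.

\item\label{f:2}
The minimal complex of $\nabla(\mu)$ ends with $T(\mu)$ in degree $0$. By strong
linkage, a summand $T(\nu)$ in degree $-i<0$ has $\nu\vartriangleleft\mu$ and
$\ell(\nu)\le\ell(\mu)-i$. Likewise,
$\Ext_G^i(\Delta(\nu),\Delta(\mu))\ne0$ implies $\nu\trianglelefteq\mu$ and
$i\le\ell(\mu)-\ell(\nu)$. If all composition factors $L(\nu)$ of a module have
$\ell(\nu)\le c$, then its minimal complex lies in degrees $[-c,c]$.

\item\label{f:3}
Let $p\ge n$. The {\it negligible} tilting modules, that is, the sums of
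$T(\nu)$ with $\ell(\nu)>0$, form a tensor ideal with semisimple quotient. The
image of $\nabla(\mu)$ in the derived category of this quotient is zero if
$\mu$ is singular. Otherwise it is $T(\lm)[\ell(\mu)]$, where $\lm$ is linked to
$\mu$ and $\ell(\lm)=0$. For $\Delta(\mu)$ the shift is $[-\ell(\mu)]$
\cite[Proposition~2.4]{G}. The same holds for $L$ if $p\ge n-1$.

\item\label{f:4}
Put $\St=T((p-1)\rho)$ and $[V,M]=\Hom_{G_1}(V,M)^{(-1)}$. The functor
$\St\otimes(-)^{(1)}$ is an equivalence onto the block of content $\{0^n\}$,
with inverse $[\St,-]$. It takes $\nabla(\nu)$ and $T(\nu)$ to the corresponding
modules of weight $(p-1)\rho+p\nu$. Let $\I$ be the tensor ideal generated by
$\St$. It consists of the $G_1$-injective tilting modules, and $T(\lm)\in\I$ if
and only if $\lm=\sigma+p\nu$ with $\nu\in\Lambda^+$ and $\sigma$ in the finite
set
$$
\Pi=\{\sigma:\ p-1\le\sigma_i-\sigma_{i+1}\le2p-2,\ 0\le\sigma_n<p\}.
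$$
Then $T(\lm)$ is a summand of the tilting module
$T(\sigma)\otimes T(\nu)^{(1)}$. If $p\ge2n-2$, these two modules are equal,
and $T(\sigma)$ is the $G_1$-injective hull of
$L((p-1)\rho+w_0(\sigma-(p-1)\rho))$, where $w_0$ reverses the entries.
For $V\in\T$ and $M\in\I$, the module $M$ is a summand of
$\St^*\otimes\St\otimes M$. So $[V,M]$ is a summand of
$[\St,V^*\otimes\St\otimes M]$, and it is tilting.

\item\label{f:5}
On modules with weights $\trianglelefteq\mu$, take the sum of the weight spaces
with first entry $\mu_1$. This exact functor takes $\nabla(\nu)$ and $T(\nu)$ to
the corresponding $GL_{n-1}$-modules of weight $(\nu_2,\ldots,\nu_n)$ if
$\nu_1=\mu_1$, and to zero otherwise.

\item\label{f:6}
Let $\T_r$ consist of the sums of $T(\nu)$ with $\nu\in\Lambda_r^+$. Functors on
$\T_r$ are modules over the Ringel dual of the Schur algebra. For $s\ge r$ they
form a category equivalent to that of $GL_s$-modules with composition factors
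$L(\nu')$, $\nu\in\Lambda_r^+$. Here $\nu'$ is the conjugate partition, and
$\sS_\nu$, $\sD_\nu$ correspond to $\Delta(\nu')$, $L(\nu')$. For $p$-regular
$\nu$ the values of $\sS_\nu,\sP_\nu,\sD_\nu$ at $E^{\otimes r}$ are
$S^\nu,P^\nu,D^\nu$. Every $T(\nu)\in\T_r$ is a summand of a product of exterior
powers $\Lambda^\gamma E\subset E^{\otimes r}$, and every map
$\Lambda^\gamma E\to E^{\otimes r}$ extends to $E^{\otimes r}$. Finally,
$\End_G(E^{\otimes r})$ is the quotient of $K\Sigma_r$ by the ideal generated by
the antisymmetrizer on $n+1$ letters, this ideal being zero for $r\le n$
(De~Concini and Procesi; see \cite[Lemma~1]{S}).
\end{enumerate}

\section{Depth of a weight}\label{s:2}

For $\lm,\mu\in\Lambda^+$ put
$$
b(\lm,\mu)=\dim H^{-1}\sD_\lm(\nabla(\mu)),\qquad
d(\lm)=\sup\{\lm_n-\mu_n:\ b(\lm,\mu)\ne0\},
$$
with $\sup\varnothing=0$. The depth $d(\lm)$ does not change when $(1^n)$ is
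added to $\lm$. It is finite if and only if $b(\lm,\mu)=0$ for all but finitely
many $\mu$. A tilting coresolution of $\Delta(\mu)$ gives a projective
resolution of $\sS_\mu$. Applying $\tau$, we get
$b(\lm,\mu)=\dim\Ext^1(\sS_\mu,\sD_\lm)$ on $\T_r$ for
$\lm,\mu\in\Lambda^+_r$.

\begin{lemma}\label{l:1}
Let $\lm\in\Lambda^+_r$ be nondegenerate. With functors taken on $\T_r$ and
$\mu$ running over the degenerate partitions in $\Lambda_r^+$, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] $b(\lm,\mu)=0$ for all $\mu$;
\item[\rm(b)] $\Ext^1(\sD_\lm,\sD_\mu)=0$ for all $\mu$;
\item[\rm(c)] $\Hom(\sP_\lm,\sD_\mu)=0$ for all $\mu$.
\end{itemize}
Moreover, for any weight $\lm$ of finite depth, the radical of $\Hom(T(\lm),-)$
on $\T$ is a quotient of $\Hom(B,-)$ for some $B\in\T$.
\end{lemma}
\pf
The composition factors $\sD_\nu$ of $\sS_\mu$ have $\nu\trianglerighteq\mu$, so
they are degenerate. Together with duality this gives (b)$\Rightarrow$(a). It
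also shows that $\Ext^1(\sD_\mu,\sD_\lm)$ embeds in $\Ext^1(\sS_\mu,\sD_\lm)$,
which gives the converse. Since $\mu\not\trianglelefteq\lm$, the spaces in (b)
and (c) are isomorphic.

Now let $d(\lm)<\infty$. Condition (a) holds for $\lm+(k^n)$ whenever
$\lm_n+k>d(\lm)$. By (c), on the modules $T(\nu)$ with $\nu_n\ge-k$ the functor
$\sP_\lm$ is generated by its values on those with $\nu_n>-k$. Hence $\sP_\lm$ is
generated by its values on the finitely many $T(\nu)$ of degree $|\lm|$ with
$\nu_n\ge\lm_n-d(\lm)$. The kernel of $\Hom(T(\lm),-)\to\sS_\lm$ is a quotient
of $\Hom(\Delta(\lm)^1,-)$, and the last assertion follows.
\eop

\begin{lemma}\label{l:2}
Let $\lm\in\Lambda^+_r$ be nondegenerate and $p$-regular. Condition {\rm(a)}
implies {\rm(F)}, and for $n<p$ it implies {\rm(E)}. If {\rm(a)} fails and all
degenerate partitions linked to $\lm$ are $p$-regular, then both {\rm(E)} and
{\rm(F)} fail.
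\end{lemma}
\pf
The module $P^{\lm-(1^n)}\upa$ is generated by the image of
$\sP_\lm(E^{\otimes r-n}\otimes\dt)$ in $P^\lm$. If (c) holds, then $P^\lm$ is
spanned by the images of the spaces $\sP_\lm(\Lambda^\gamma E\otimes\dt)$ under
maps $\Lambda^\gamma E\otimes\dt\to E^{\otimes r}$. By fact~\ref{f:6} these maps
are restrictions of elements of $K\Sigma_r$. This proves (F).

Let $n<p$ and let $M$ be a module as in (E). By duality we may assume
$D^\mu\subset M$. Let $y_j$ be the antisymmetrizer on the first $j$ letters.
Then $y_{n+1}M=y_ny_{n+1}M\subset y_nD^\mu=0$ if $r>n$. So $M$ is a module over
$\End_G(E^{\otimes r})$. Every indecomposable module in $\T_r$ is now a summand
of $E^{\otimes r}$, so $M$ splits by (b).

If (a) fails, there is an epimorphism $\sP_\lm\to\sD_\mu$ with $\mu$ degenerate.
It gives an epimorphism $\varphi:P^\lm\to D^\mu$. This kills
$P^{\lm-(1^n)}\upa$, because $\sD_\mu(E^{\otimes r-n}\otimes\dt)=0$. The module
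$S^\lm/\ker\varphi$ has length $2$ and a simple head.
\eop

Thus for $n<p$ the depth is the supremum of the numbers $\lm_n+k$ such that (E),
or equivalently (F), fails for $\lm+(k^n)$. We next describe some operations
that control the depth.

\begin{lemma}\label{l:3}
We have $d((p-1)\rho+p\lm)=p\,d(\lm)$. If $p\ge2n-2$, $\sigma\in\Pi$ and
$d(\lm)=\infty$, then $d(\sigma+p\lm)=\infty$.
\end{lemma}
\pf
The equality follows from the equivalence in fact~\ref{f:4}. If $p\ge2n-2$, the
same fact shows that $T(\sigma)\otimes(-)^{(1)}$ preserves minimal complexes. The
module $T(\sigma)\otimes\nabla(\mu)^{(1)}$ is a summand of
$V\otimes\nabla((p-1)\rho+p\mu)$ for a fixed $V\in\T$. Hence $b(\lm,\mu)\ne0$
implies $b(\sigma+p\lm,\nu)\ne0$ for some $\nu$ at bounded distance from $p\mu$.
\eop

By a {\it translation} we mean a composite of tensor multiplications by tilting
modules and projections to blocks. The next observation is the familiar
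mechanism behind star operations and crystal reflections.

\begin{lemma}\label{l:4}
Let $\J\subset\T$ be a tensor ideal and let $\Theta,\Theta'$ be translations in
opposite directions between two blocks. Suppose that $\Theta'\Theta$ and
$\Theta\Theta'$ take each tilting module $T$ of their block to the sum of $T$
and a module in $\J$. If $T(\beta)\notin\J$ is a summand of $\Theta T(\alpha)$,
then $\sD_\beta\cong\sD_\alpha\circ\Theta'$. In particular $T(\alpha)$ is a
summand of $\Theta'T(\beta)$.
\end{lemma}
\pf
The translations induce inverse isomorphisms between the free commutative
monoids on the indecomposable modules outside $\J$. So they match the
generators. Hence $\sD_\alpha\circ\Theta'$ is one-dimensional on $T(\beta)$ and
vanishes on all other indecomposable modules.
\eop

\begin{lemma}\label{l:5}
Let $n\ge5$. If $GL_{n-2}$ has a weight of infinite depth, then so does $GL_n$.
\end{lemma}
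\pf
Let $d(\kappa)=\infty$. By Lemma~\ref{l:3} we may assume that $p$ divides all
entries of $\hat\kappa$. Consider the dominant weights $\alpha$ with
$\hat\alpha=(x,y,\hat\kappa)$, where $0<x-y<p$ and $p\mid xy$. For these
$T(\alpha)\notin\I$. The weight $\alpha$ lies in the block $\mathcal B_j$ of
content $\{0^{n-1},j\}$ for some $0<j<p$. We define a weight $\alpha^+$ of the
same kind and a translation $\Theta$. In both cases below $\Theta'$ is the
adjoint of $\Theta$.

If $j<p-1$, add $1$ to the entry of residue $j$, and let
$\Theta:\mathcal B_j\to\mathcal B_{j+1}$ be the component of $E\otimes-$. Then
$\Theta$ and $\Theta'$ are inverse on characters.

If $j=p-1$, add $1$ to both $x$ and $y$, and let
$\Theta:\mathcal B_{p-1}\to\mathcal B_1$ be the component of
$\Lambda^2E\otimes-$. The algebra $\mathfrak{sl}_2$ acts on the span of the Weyl
characters: $e$ is the sum of the moves raising one entry of $\hat\nu$ of
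residue $-1$, and $f$ is the sum of the moves lowering one entry of residue $0$.
The block $\mathcal B_{p-1}$ has weight $n-2$, and the largest weight is $n$.
Since $\Lambda^2E=\dt\otimes\Lambda^{n-2}E^*$, on characters we have
$\Theta=\dt\cdot f^{(n-2)}$ and
$$
\Theta'\Theta=e^{(n-2)}f^{(n-2)}=1+(n-2)fe .
$$
Here $fe$ is a translation through the block of $\St$, so it takes values in
$\I$. The calculation of $\Theta\Theta'$ is symmetric.

In both cases $\alpha^+$ is the highest weight of $\Theta T(\alpha)$. So
$\sD_{\alpha^+}\cong\sD_\alpha\circ\Theta'$ by Lemma~\ref{l:4}. The module
$\Theta'\nabla(\mu)$ is filtered by modules $\nabla(\nu)$ with $\nu_n\le\mu_n$,
and $\alpha^+_n=\alpha_n$. Therefore $d(\alpha^+)\le d(\alpha)$.

Now let $b(\kappa,\eta)\ne0$. After sufficiently many steps
$\alpha\mapsto\alpha^+$ we have $y>\hat\eta_1$. By fact~\ref{f:5}, the weights
with $\rho$-shifts $(x,y,\hat\kappa)$ and $(x,y,\hat\eta)$ then have $b\ne0$.
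Thus the original $\alpha$ satisfies $d(\alpha)\ge\kappa_{n-2}-\eta_{n-2}$ for
every such $\eta$, and $d(\alpha)=\infty$.
\eop

\section{Weights near the edges of the chamber}\label{s:3}

The next proof restricts tilting modules to $L$ and discards the negligible
summands, a device in the spirit of Mathieu and Papadopoulo~\cite{MP}.

\begin{teo}\label{t:1}
Let $3\le n<p$ and let $\lm\in\Lambda^+$ satisfy $\lm_1-\lm_{n-1}\le p-n+1$ or
$\lm_2-\lm_n\le p-n+1$. Then $d(\lm)\le p$. Consequently {\rm(E)} and {\rm(F)}
hold if $\lm_n>p$. If $n=3$, $\lm$ is singular, $\lm_1-\lm_2\le p-2$ and
$\lm_3=p$, then both fail.
\end{teo}
\pf
By Lemma~\ref{l:2} it suffices to estimate the depth.

{\it Singular case.} Let $\alpha$ be singular and satisfy the first inequality,
that is, $\ell_L(\alpha)=0$. We prove that
\begin{equation}\label{eq:1}
b(\alpha,\beta)\ne0\quad\mbox{implies}\quad
\beta_n\ge\alpha_n-p\ \mbox{ and }\ \beta_1\le\alpha_1+p .
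\end{equation}
The autoequivalence $M\mapsto(M^*)^\tau$ then gives $d\le p$ for the singular
weights satisfying the second inequality as well.

Put $l=n-1$. Let $\cdots<c_0<c_1<\cdots$ be the integers whose residues occur in
the content of $\alpha$, numbered so that
$\hat\alpha=(c_l,\ldots,c_1,\hat\alpha_n)$. Then $c_{i+l}=c_i+p$ and
$\hat\alpha_n\le c_0$. Crossing a wall of an alcove moves each entry at most to
an adjacent $c_i$. So if $\eta$ is linked to $\alpha$ for $L$ and
$\ell_L(\eta)=t$, then
\begin{equation}\label{eq:2}
\hat\eta_1\le c_{l+t},\qquad\hat\eta_l\ge c_{1-t}.
\end{equation}

Let $\sD^L_\alpha$ be the simple functor for $L$, and put
$F(T)=\sD^L_\alpha(T|_L)$ on the block of $\alpha$. Let $\beta$ be linked to
$\alpha$ and put $k=\alpha_n-\beta_n$. Only the part $\nabla(\beta)_k$ of
$\nabla(\beta)$ on which $GL_1$ acts with weight $\alpha_n$ contributes to
$H^*F(\nabla(\beta))$, so we may assume $k\ge0$. Restriction of sections to the
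big cell of $G/Q$ gives an exact sequence of $L$-modules with good filtrations
$$
0\to\nabla(\beta)_k\to A\to C\to0,\qquad A=\nabla_L(\beta)\otimes S^k\fu .
$$

Suppose that $H^{-t}\sD_\alpha^L(A)\ne0$. By fact~\ref{f:3} the first $l$ entries
of $\hat\beta$ have distinct residues. Hence $k=pm$ for an integer $m$, and
$t=\ell_L(\beta)+(l-1)m$. If $t=0$, then $\beta=\alpha$. If $t=1$, then either
$k=0$ and $\ell_L(\beta)=1$, or
\begin{equation}\label{eq:3}
n=3\quad\mbox{and}\quad\hat\beta=(c_3,c_2,\hat\alpha_3-p).
\end{equation}
In both cases the bounds in (\ref{eq:1}) hold.

Suppose that $H^{-t}\sD_\alpha^L(C)\ne0$. Then $C$ has a factor $\nabla_L(\eta)$
with $\eta$ as in (\ref{eq:2}). Comparing Pieri's rule for $A$ with the
branching rule for $\nabla(\beta)$, we get $\eta_i\le\beta_i$ for $i\le l$ and
$\hat\eta_l\le\hat\beta_n$. Thus $k=\sum_{i\le l}(\beta_i-\eta_i)>0$ and
$$
c_{1-t}\le\hat\eta_l\le\hat\beta_n<\hat\alpha_n\le c_0 .
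$$
Hence $t\ge2$. If $t=2$, then $\hat\eta_l=\hat\beta_n=c_{-1}$ and
$k=c_0-c_{-1}\le\beta_l-\eta_l$. So $k<p$ and
$\hat\beta_1=\hat\eta_1\le c_{l+2}\le c_l+p$, and the bounds in (\ref{eq:1})
hold again.

By the long exact sequence, $H^0F(\nabla(\beta))$ vanishes for $\beta\ne\alpha$,
and $H^{-1}F(\nabla(\beta))$ vanishes unless $\beta$ satisfies the bounds in
(\ref{eq:1}). Also $\dim F(T(\alpha))=1$. Twist by any large power of $\dt$ and
restrict $F$ to $\T_r$. A quotient $\sD_\beta$ of $F$ forces
$H^0F(\nabla(\beta))\ne0$, so $F$ has simple head $\sD_\alpha$. As $F$ is
self-dual and contains $\sD_\alpha$ only once, $F\cong\sD_\alpha$. This proves
(\ref{eq:1}).

For $\beta$ as in (\ref{eq:3}), the only factor $\nabla_L(\eta)$ of
$\nabla(\beta)$ linked to $\alpha$ for $L$ has
$\hat\eta=(c_3,c_0,\hat\alpha_3)$ and $\ell_L(\eta)=1$. Hence
$b(\alpha,\beta)=1$, which gives the last assertion of the theorem.

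{\it Nonsingular case.} If $\ell(\lm)=0$, the bound follows from
fact~\ref{f:3}. Let $\ell(\lm)>0$, and let $\J$ be the ideal of tilting modules
whose restriction to $L$ is negligible.

The ideal $\J$ contains every $T\in\T$ whose content has at most $n-2$ distinct
residues. Indeed, by Weyl's formula $\ch T\cdot\sum_k(-1)^k\ch\Lambda^k\fu$ is a
combination of characters $\ch\nabla_L(\eta)$ of the same content. These vanish
modulo negligible modules. Looking at the least $GL_1$-weight, we see that $T$
has no non-negligible $L$-summand.

For a simple affine reflection $s$, let $\pi_s$ and $\iota_s$ be the
translations onto and out of the $s$-wall. On characters $\pi_s\iota_s=2$. If
$s\ne t$ commute, then $\pi_t\iota_s$ equals, on characters, the translation
through the facet of $\{s,t\}$, so it takes values in $\J$. If they do not
commute, the identity
$(1+s)(1+t)(1+s)=(1+s)+\sum_{w\in\langle s,t\rangle}w$ shows that Lemma~\ref{l:4}
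applies to $\pi_s\iota_t$ and $\pi_t\iota_s$.

Choose a wall $s$ of the alcove of $\lm$ separating it from the fundamental
alcove. Let it be $\hat x_i-\hat x_j=mp$, where $i<j$. For some $c>0$ the weight
$\alpha=\lm-c\ep_i$ lies on this wall and on no other. It is covered by the
singular case, and $\alpha_n=\lm_n$. Also $T(\alpha)\notin\J$, because
$GL_1\times GL_{n-1}$ is conjugate to $L$. We have $\iota_sT(\alpha)=T(\lm)$ by
\cite[II.E.11]{J}. So $M=\sD_\alpha\circ\pi_s$ is a nonzero quotient of
$\Hom(T(\lm),-)$, and it maps onto $\sD_\lm$.

Let $b(\lm,\mu)\ne0$. By the long exact sequence, either
$H^{-1}M(\nabla(\mu))\ne0$ or $M(T(\mu))\ne0$. In the first case
$b(\alpha,\mu-c\ep_{i'})\ne0$ for some $i'$, so $\mu_n\ge\lm_n-p$. In the second
case write $T(\mu)=\iota_tT(\gamma)$, which is possible since $\ell(\mu)>0$. Then
$T(\alpha)$ is a summand of $\pi_s\iota_tT(\gamma)$. As $\mu\ne\lm$ and
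$T(\alpha)\notin\J$, the reflections $s$ and $t$ do not commute. By
Lemma~\ref{l:4}, $T(\mu)$ is a summand of $\iota_t\pi_tT(\lm)$. So $\mu$ is a
weight $\nu\trianglelefteq\lm$, or the reflection of such a weight in a wall of
its alcove. Such a reflection changes each entry by less than $p$, whence
$\mu_n>\lm_n-p$.
\eop

\section{Examples}\label{s:4}

We now construct weights of infinite depth. Let $n\ge3$ and write
$\RInd=\RInd_Q^G$. Let $M_m$ be the induced $L$-module whose highest weight has
$\rho$-shift $(p(n-1),\ldots,2p,p,m)$. It is a twist of the Steinberg module of
$L$. Put $W_m=\RInd M_m$. Such complexes correspond to line bundles on the
cotangent bundle of $G/Q$ in the work of Achar and Riche~\cite{AR}. We prove
what we need about them directly.

The module $W=W_1=\nabla((p-1)\rho+\ep_n)$ is simple and tilting, since its
highest weight is minimal in its block. For a positive multiple $N$ of $n$ put
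$$
\xi=\chi^N\otimes\dt^{-N/n},\qquad X_N=\RInd(M_1\otimes\xi^p)[N],\qquad h=N-n+1 .
$$
By Serre duality and Kempf's theorem, $X_N=\Delta_N[h]$ for a Weyl module
$\Delta_N$. Up to a power of $\dt$, its highest weight has $\rho$-shift
$(pN+1,p(n-1),\ldots,p)$. Let $\Omega_N$ be the convex hull of the weights
$N\ep_i-(N/n)(1^n)$. Below, $O(1)$ denotes quantities bounded independently of
$N$ and $x$.

We have exact sequences of $Q$-modules
\begin{equation}\label{eq:4}
0\to S^{x-1}E\otimes\chi^{1-x}\to S^xE\otimes\chi^{-x}\to S^x\fu^*\to0 .
\end{equation}
Put $Y_x=\RInd(S^x\fu^*\otimes\xi)[N-2x]$ for $x,y\ge0$ with $x+y=N-n$. By
(\ref{eq:4}), up to the factor $\dt^{1-N/n}$, this is the complex
\begin{equation}\label{eq:5}
S^{x-1}E\otimes\Gamma^{y+1}E\longrightarrow S^xE\otimes\Gamma^yE
\end{equation}
in degrees $x-y-2$ and $x-y-1$. Its differential is
$\sum_kv_k\otimes\partial_k$, where $\partial_k$ is contraction with the $k$th
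dual basis vector.

\begin{lemma}\label{l:6}
We have $X_N^i=0$ for $i>0$ and $X_N^i\in\I$ for $i<0$.
\end{lemma}
\pf
Put $q(m)=\lfloor(m-1)/p\rfloor$. We show by induction on $m\ge1$ that
$W_m^i=0$ for $i>q(m)$ and $W_m^i\in\I$ for $i<q(m)$. The lemma is the case
$m=pN+1$, and the case $m=1$ is clear. The submodule $\chi\subset E$ gives a
triangle
$$
W_{m+1}\to E\otimes W_m\to V_m,\qquad V_m=\RInd((E/\chi)\otimes M_m).
$$
The outer terms have contents $\{0^{n-1},m+1\}$ and $\{0^{n-2},1,m\}$. If
$p\nmid m$, these differ. Then $W_{m+1}$ is a summand of $E\otimes W_m$, and
$q(m+1)=q(m)$.

Let $p\mid m$. Then $W_m$ lies in the block of $\St$, so all terms of the minimal
complex of $E\otimes W_m$ lie in $\I$. The $Q$-module $\Lambda^2E$ has a
filtration with factors $\chi\otimes(E/\chi)$ and $\Lambda^2(E/\chi)$. Comparing
contents again, we see that $V_m$ is a summand of $\Lambda^2E\otimes W_{m-1}$.
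Since $q(m+1)=q(m-1)+1$, the triangle completes the induction.
\eop

\begin{lemma}\label{l:7}
There are a bounded complex $C_N$ of modules in $\I$ with $C_N^i=X_N^i$ for
$i<0$, an iterated extension $Z_N$ of $Y_0,\ldots,Y_{N-n}$ (smaller $x$ giving
subobjects), and a morphism $Z_N\to[W,C_N]$ with the following property. The
cohomology of its cone lies in degrees $\ge N-O(1)$ and has all weights within
distance $O(1)$ of $\Omega_N$.
\end{lemma}
\pf
Splice $X_N^\bullet$ with its contravariant dual through
$X_N^0\cong(X_N^0)^\tau$:
$$
C_N=\bigl(X_N^{-h}\to\cdots\to X_N^{-1}\to(X_N^{-1})^\tau\to\cdots\to
(X_N^{-h})^\tau\bigr).
$$
The natural map $X_N\to C_N$ has cone $\Delta_N^\tau[1-h]$. The terms of $C_N$
are $G_1$-injective. So we get a map $\RHom_{G_1}(W,X_N)^{(-1)}\to[W,C_N]$ whose
cone has cohomology in degrees $\ge h-1$. By \cite[I.6.12]{J} its source is
$$
\RInd(R\otimes\xi)[N],\quad\mbox{where}\quad R=\RHom_{Q_1}(W,M_1)^{(-1)} .
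$$

The $L$-module $H^j(U_1,K)$ has a filtration with factors
\begin{equation}\label{eq:6}
(S^x\fu^*)^{(1)}\otimes\Lambda^k\fu^*,\qquad 2x+k=j .
\end{equation}
This follows from \cite[I.4.27]{J}; for $p=2$ the module is $S^j\fu^*$, which has
such a filtration. Since $M_1$ is simple and injective over $L_1$, a Weyl factor
$\Delta_L(\eta)$ of $\Lambda^k\fu\otimes W$ contributes to
$\Hom_{L_1}(\Lambda^k\fu\otimes W,M_1)$ only if $\hat\eta\equiv(0,\ldots,0,1)$
modulo $p$. All weights of $W$ have positive entries, so $\eta_{n-1}\ge0$ and
$\eta_n\ge k+1$. Comparing degrees gives $k=0$ and
$\hat\eta=(p(n-1),\ldots,p,1)$, and this factor occurs once. Filtering $W$ by
$GL_1$-weights, we conclude that $H^{2x}(R)=S^x\fu^*$ and that $R$ has no odd
cohomology.

Let $R'$ be the truncation of $R$ to cohomological degrees $\le2(N-n)$, and put
$Z_N=\RInd(R'\otimes\xi)[N]$. The assertion about degrees follows. The assertion
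about weights holds for $Z_N$ by (\ref{eq:5}), and for $[W,C_N]$ by
fact~\ref{f:2}.
\eop

\noindent{\bf Example 1.} {\it If $3\le n\le p$, there is a weight of infinite
depth. If $p\ge2n-2$, then $(p-1)\rho+\ep_1$ is such a weight.}\medskip

Take $N=2pM+n$ with $n\mid M$, and write $x=pM+t$, $y=pM-t$. Apply
fact~\ref{f:3} to (\ref{eq:5}). Modulo negligible modules, the second term
vanishes unless the least nonnegative residues of both $t$ and $-t$ are at most
$p-n$. If it does not vanish, it contributes to $Y_x$ only in degree
$$
g(t)=2t-1-(n-1)(\lfloor t/p\rfloor+\lceil t/p\rceil).
$$
The first term is governed in the same way by $t-1$ and contributes in degree
$g(t-1)+1$. For the surviving values $t=ap+t_0$, $0\le t_0<p$, we have $t_0=0$ or
$t_0\ge n$. It follows that $g(t)\ge1$ for $t>0$, and $g(t)=-2-g(-t)\le-3$ for
$t<0$.

So $H^*\sD_0(Y_x)$ lies in degrees $\le-2$ for $t<0$ and in degrees $\ge0$ for
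$t>0$. For $t=0$ the first term vanishes, and the second gives the trivial module
in degree $-1$. In view of the order of the extensions,
$H^{-1}\sD_0(Z_N)\ne0$.

Dominant weights near $\Omega_N$ have $\ell\le(n-1)N/p+O(1)$. By fact~\ref{f:2},
the minimal complex of the cone in Lemma~\ref{l:7} lies in degrees
$\ge N/p-O(1)$. Hence $[W,X_N^{-1}]$ has a trivial summand for large $N$. By
fact~\ref{f:4}, $X_N^{-1}$ has a summand $T(\sigma+p\nu)$ such that
$[W,T(\sigma)]\otimes T(\nu)$ has a trivial summand. This forces $\ell(\nu)=0$.
The degree of $\sigma+p\nu$ is that of $W$, so there are finitely many
possibilities. Thus some fixed $\lm$ satisfies
\begin{equation}\label{eq:7}
H^{-1}\sD_\lm(X_N)\ne0\quad\mbox{for infinitely many }N .
\end{equation}
If $p\ge2n-2$, then $[W,T(\sigma)]$ is $K$ for $\sigma=(p-1)\rho+\ep_1$ and is
zero for the other $\sigma\in\Pi$. In this case $\lm=(p-1)\rho+\ep_1$.

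Next we show that, for fixed $T\in\T$ and fixed $i$,
\begin{equation}\label{eq:8}
\Hom(T,X_N[i])=\Ext_Q^{N+i}(T,M_1\otimes\xi^p)=0\quad\mbox{for large }N .
\end{equation}
Filter $T$ by $GL_1$-weights, and use (\ref{eq:6}) and the
Lyndon--Hochschild--Serre spectral sequence for $Q_1\subset Q$. It remains to
prove the vanishing of
$$
H^{N-2x+O(1)}(Q,A\otimes S^x\fu^*\otimes\xi),
$$
where $A$ runs over a fixed finite set of $L$-modules. We may assume
$x\le N/2+O(1)$. At the cost of bounded shifts of degree we may take $A$ to be a
Weyl module, and by (\ref{eq:4}) we may replace $S^x\fu^*$ by
$S^xE\otimes\chi^{-x}$. For large $N$ we have
$\RInd(A\otimes\chi^{N-x})=\Delta(\mu)[1-n]$ with $\mu=(N-x)\ep_1+O(1)$. Our
space becomes
$$
\Ext_G^{N-2x+O(1)}(\Delta(\nu),\Delta(\mu)),\qquad\nu=(N/n)(1^n)-x\ep_n .
$$
Suppose it is nonzero. By fact~\ref{f:2} we have $\nu_n\ge\mu_n$, that is,
$x\le N/n+O(1)$. The same fact gives
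$$
N-2x\le\ell(\mu)-\ell(\nu)+O(1)=\frac{n-1}p(N-2x)+O(1),
$$
so $x\ge N/2-O(1)$. As $n\ge3$, these bounds are incompatible for large $N$.
This proves (\ref{eq:8}).

Suppose that $d(\lm)<\infty$. By Lemma~\ref{l:1} the radical $F$ of
$\Hom(T(\lm),-)$ is a quotient of some $\Hom(B,-)$. Since $X_N^1=0$, the space
$H^0F(X_N)$ is a quotient of $\Hom(B,X_N)$. So, for large $N$, both outer terms
of the exact sequence
$$
\Hom(T(\lm),X_N[-1])\to H^{-1}\sD_\lm(X_N)\to H^0F(X_N)
$$
vanish by (\ref{eq:8}). This contradicts (\ref{eq:7}).
\eop

\noindent{\bf Example 2.} {\it If $n=3$ and $p=2$, there is a weight of infinite
depth.}\medskip

We restrict all modules to $SL_3$. Restriction to $L\cap SL_3$, followed by
passage to the quotient by negligible modules, is a tensor functor
$\omega=\bigoplus_m\omega_m$ to graded spaces. Here $\omega_m$ counts the
summands $\chi^m$ (compare~\cite{BEEO}). Put $T_m=T(m\ep_1)$ and $T_{-m}=T_m^*$
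for $m\ge0$. We have $\omega(E^{\otimes m})=\chi^m$, and $T_m$ contains the
weight $m\ep_3$. Hence $\omega(T_m)=\chi^m$ for all $m\in\mathbb Z$. The other
indecomposable tilting modules lie in $\I$ and are killed by $\omega$. Thus
$\omega_m$ is the simple functor attached to $T_m$. By fact~\ref{f:3} for $L$,
\begin{equation}\label{eq:9}
\omega(S^xE)=\bigoplus_{0\le2i\le x}\chi^{x-3i}[i],\qquad
\omega(\Gamma^yE)=\bigoplus_{0\le2j\le y}\chi^{y-3j}[-j].
\end{equation}
If a module has its weights near $\Omega_N$, then its $L$-composition factors
have $\ell_L\le N/2+O(1)$. So its groups $H^i\omega$ vanish for
$|i|>N/2+O(1)$.

Let $N=3c+3$ and apply $\omega_0$ to (\ref{eq:5}). Both terms acquire bases
indexed by pairs $(i,j)$ as in (\ref{eq:9}) with $i+j=c$. The part
$v_1\otimes\partial_1+v_2\otimes\partial_2$ of the differential factors through a
tensor product with the negligible module $E/\chi$, so it becomes zero. The part
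$v_3\otimes\partial_3$ matches equal pairs. The unmatched pairs of the second
term have $x=2i$ and lie in degrees $2(i-c)-1$, one for each $0\le i\le c$. The
unmatched pairs of the first term have $y+1=2j$ and lie in degrees
$2(c-j)\ge0$. Therefore $H^{-3}\omega_0(Z_N)\ne0$ for $c\ge1$. By
Lemma~\ref{l:7}, $\omega_0[W,X_N^{-3}]\ne0$ for large $N$.

Let $\mathcal F$ be the family of functors $\omega_m[\St,V\otimes-]$, where
$m\in\mathbb Z$ and $V\in\T$. By the end of fact~\ref{f:4},
\begin{equation}\label{eq:10}
\mbox{some $F\in\mathcal F$ satisfies $F(X_N^{-3})\ne0$ for all large $N$.}
\end{equation}
Each $F\in\mathcal F$ is a simple functor composed with $V\otimes-$. So it is
self-dual and is a quotient of some $\Hom(B,-)$. For $T\in\T$ we have
$$
F(\St\otimes T\otimes T(\nu)^{(1)})=
\omega_m([\St,V\otimes\St\otimes T]\otimes T(\nu)).
$$
For fixed $T$ this vanishes unless $T(\nu)$ is one of finitely many $T_{m'}$. In
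particular $F$ is nonzero on only finitely many indecomposable modules in $\I$.

Assume now that all weights have finite depth. We claim that $F(T_m)=0$ for
$F\in\mathcal F$ and large $|m|$. By symmetry let $m>0$. By (\ref{eq:9}) the
minimal complex of $S^mE$ ends with $T_{m-3}\oplus I_m\to T_m$, where $I_m\in\I$.
By our assumption each indecomposable module occurs in only finitely many $I_m$.
So $F(I_m)=0$ for large $m$. Also $H^0F(S^mE)$ is a quotient of $\Hom(B,S^mE)$,
which is zero for large $m$. Hence the component $u:T_{m-3}\to T_m$ induces a
surjection $F(u)$ for large $m$. The dimensions must stabilize, so eventually
$F(u)$ is bijective. By self-duality so is $F(u^\tau)$. But $uu^\tau$ is a
nilpotent endomorphism of $T_m$, and the claim follows.

We contradict (\ref{eq:10}) by proving, by induction on $k\ge-1$, that each
$F\in\mathcal F$ vanishes on $X_N^{-k}$ for large $N$. This is trivial for
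$k=-1$. Suppose it holds for $k-1$ and fails for $k$ and $F$. The proof of
Lemma~\ref{l:6} shows that $\omega(X_N)$ is a summand of
$\omega(\Lambda^2E)^{\otimes N}\otimes\omega(W)=\chi^{1-N}$. So the only possible
summand of $X_N^{-k}$ outside $\I$ is $T_{1-N}$, and the claim disposes of it.
Hence a fixed $T(\lm)\in\I$ with $F(T(\lm))\ne0$ is a summand of $X_N^{-k}$ for
infinitely many $N$.

Choose $V'\in\T$ such that $T(\lm)$ is a summand of $V'^*\otimes\St$. Consider
the nonzero functor $\sD_\lm(V'^*\otimes-)$ on the block of $\St$. If it is
nonzero on $\St\otimes T(\nu)^{(1)}$, then
$F(V'^*\otimes\St\otimes T(\nu)^{(1)})\ne0$, so $T(\nu)$ is one of finitely many
$T_m$. Thus this functor has finite length and has a subfunctor
$\omega_m[\St,-]$. By adjunction, $F'=\omega_m[\St,V'\otimes-]$ maps onto
$\sD_\lm$. The weights of $[\St,V'\otimes\Delta_N]$ lie near $\Omega_N$, so for
large $N$
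$$
H^{-k}F'(X_N)=H^{h-k}\omega_m([\St,V'\otimes\Delta_N])=0 .
$$
By the inductive hypothesis $F'(X_N^{-k+1})=0$. Hence the differential
$X_N^{-k-1}\to X_N^{-k}$ becomes surjective under $F'$, and therefore under
$\sD_\lm$. This contradicts the minimality of $X_N^\bullet$.
\eop

The last two examples start from a two-row extension. Let $n=2$ and $a\ge p-1$.
By fact~\ref{f:3}, $b((a,a),\mu)\ne0$ only for $\mu=(a+p-1,a-p+1)$. The functor
$\sP_{(a,a)}$ is nonzero on $T(\mu)$. As in Lemma~\ref{l:1}, any of its simple
quotients $\sD_\nu$ on $\T_{2a}$ has $b((a,a),\nu)\ne0$. Hence
\begin{equation}\label{eq:11}
\Ext^1(\sD_{(a,a)},\sD_{(a+p-1,a-p+1)})\ne0\quad\mbox{on }\T_{2a}.
\end{equation}

\noindent{\bf Example 3.} {\it If $n=4$ and $p=3$, then $d((2,2,0,0))=\infty$.}
\medskip

Let $s\ge1$. By (\ref{eq:11}) there is a nonsplit extension between
$D^{(6s+4,6s)}$ and $D^{(6s+2,6s+2)}$, and the latter is the sign module. We
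multiply by the sign module. By Mullineux's rule~\cite{FK}, this replaces each
column $(A,R)$ of the Mullineux symbol by $(A,A-R)$ if $3\mid A$, and by
$(A,A-R+1)$ otherwise. The symbol of $(6s+4,6s)$ has columns
$(6,2)^{2s},(3,1),(1,1)$. Its image $(6,4)^{2s},(3,2),(1,1)$ is the symbol of
$\lm=(3s+2,3s+2,3s,3s)$. We obtain a nonsplit sequence
$0\to K\to M\to D^\lm\to0$.

We lift $S^\lm\to D^\lm$ to $M$ (compare~\cite{BKM}). The module $S^\lm$ is
presented by one polytabloid, subject to the column relations and the Garnir
relations for adjacent columns. The column group $C$ has
$H^1(C,\mathrm{sgn})=0$ by the K\"unneth formula. So the image of the
polytabloid lifts to a vector $m\in M$ on which $C$ acts by the sign. A Garnir
element takes $m$ into the trivial submodule, and it commutes with a
transposition in a third column. Hence it kills $m$, and the lift exists.

Since the sequence does not split, $P^\lm$ maps onto $K$. This map kills
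$P^{\lm-(1^4)}\upa$, which is generated by vectors on which $\Sigma_4$ acts by
the sign. So (F) fails, and $d(\lm)\ge3s$ by Lemma~\ref{l:2}.
\eop

\noindent{\bf Example 4.} {\it If $n=4$ and $p=2$, then $d((2,1,1,0))=\infty$.}
\medskip

Let $a\ge2$. We use fact~\ref{f:6} for $H=GL_{4a}$, with natural module $V$ and
fundamental weights $\varpi_i$. By (\ref{eq:11}) there is a nonsplit sequence
$$
0\to L(\varpi_{a+1}+\varpi_{a-1})\to M\to(\Lambda^aV)^{(1)}\to0 .
$$
The socle of $M$ is restricted and nontrivial, so the Frobenius kernel $H_1$ has
no invariants in $M$. Then it has none in $M\otimes(\Lambda^aV)^{(1)}$. So the
preimage there of $(\Lambda^{2a}V)^{(1)}\subset(\Lambda^aV\otimes\Lambda^aV)^{(1)}$
is a nonsplit extension. By Steinberg's tensor product theorem its factors are
$L(\lm')$ and $L(\mu')$, where $\lm=(a+1,a,a,a-1)$ and $\mu=(2a,2a,0,0)$. By
Lemma~\ref{l:1}, $d(\lm)\ge a-1$.
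\eop

\section{Finite basis property}\label{s:5}

\begin{teo}\label{t:2}
For every $n\ge3$ and every prime $p$ there is a partition $\lm$ with
$\lm_1>\cdots>\lm_n$ such that both {\rm(E)} and {\rm(F)} fail for $\lm+(k^n)$
for infinitely many $k$. In particular the class $D^{\lm+(k^n)}$ is not finitely
based.

If $p\ge2n-2$, one can take $\lm=(p-1)\rho+\ep_1$. More generally, one can take
any $\lm$ such that, for some $s\ge0$,
$$
\Bigl\lfloor\frac{\lm_1-\lm_2+1}{p^s}\Bigr\rfloor=p+1,\qquad
\Bigl\lfloor\frac{\lm_i-\lm_{i+1}+1}{p^s}\Bigr\rfloor=p\quad(1<i<n).
$$
\end{teo}
\pf
Examples 1--4 give weights of infinite depth for $n=3$ and $n=4$ in every
characteristic. Lemma~\ref{l:5} then gives them for all $n\ge3$. By
Lemma~\ref{l:3} we may choose such a partition $\lm$ in the block of $\St$. All
weights linked to $\lm+(k^n)$ then have distinct entries. There are infinitely
many $k>0$ such that $b(\lm,\mu)\ne0$ for some $\mu$ with $\mu_n=-k$. For these
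$k$ condition (a) fails for $\lm+(k^n)$, and Lemma~\ref{l:2} applies.

For $p\ge2n-2$ the listed partitions have infinite depth by Example~1 and $s$
applications of Lemma~\ref{l:3}. Here $n<p$, so Lemma~\ref{l:2} applies again.
\eop

For each $s$ the vectors of differences $\lm_i-\lm_{i+1}$ of the listed
partitions fill a cube of side $p^s$ inside $[0,(p+2)p^s]^{n-1}$. So they form a
set of positive lower density.

\begin{sled}
Let $n\ge2$. In every positive characteristic, the stabilization problem has a
positive answer for all $\lm$ if and only if $n=2$.
\end{sled}
\pf
The case $n=2$ is \cite[Theorem~6]{S0}. For $n\ge3$ take $q_i=i$ and
$V_i=P^{\lm+(i^n)}$, with $\lm$ as in Theorem~\ref{t:2}.
\eop

\begin{sled}
Let $n=3$ and $p\ge5$. The class $D^{\lm+(k^3)}$ is finitely based if
$\min(\lm_1-\lm_2,\lm_2-\lm_3)\le p-2$ or if $\lm_1-\lm_3\le2p-2$. Neither bound
can be increased.
\end{sled}
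\pf
The first case is Theorem~\ref{t:1}. The second adds only the class of
$(p-1)\rho$, which has depth $p\,d(0)<\infty$ by Lemma~\ref{l:3}. By
Theorem~\ref{t:2}, the partition $(2p-1,p-1,0)$ shows that both bounds are sharp.
\eop

\noindent{\bf Note.}
Properties (E) and (F) are unaffected by extension of the field, so these results
hold over any field of characteristic $p$. We do not determine all weights of
finite depth, even for $n=3$. In Example~2, and in Example~1 for $p<2n-2$, the
proof gives the existence of a weight of infinite depth without naming it.

\begin{thebibliography}{99}
\bibitem{AR} P.\,N. Achar, S. Riche, Reductive groups, the loop Grassmannian,
and the Springer resolution, {\it Invent. Math.} {\bf 214} (2018).
\bibitem{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik,
Semisimplification of the category of tilting modules for $GL_n$,
{\it Adv. Math.} {\bf 375} (2020).
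\bibitem{BKM} V. Burichenko, A. Kleshchev, S. Martin, On cohomology of dual
Specht modules, {\it J. Pure Appl. Algebra} {\bf 112} (1996).
\bibitem{D} S. Donkin, On tilting modules for algebraic groups,
{\it Math. Z.} {\bf 212} (1993).
\bibitem{FK} B. Ford, A. Kleshchev, A proof of the Mullineux conjecture,
{\it Math. Z.} {\bf 226} (1997).
\bibitem{G} J. Gruber, Linkage and translation for tensor products of
representations of simple algebraic groups and quantum groups, arXiv:2304.07796.
\bibitem{J} J.\,C. Jantzen, {\it Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.
\bibitem{KS} A. Kleshchev, J. Sheth, On extensions of simple modules over
symmetric and algebraic groups, {\it J. Algebra} {\bf 221} (1999);
corrigendum, {\bf 238} (2001).
\bibitem{LW} G. Lusztig, G. Williamson, Billiards and tilting characters for
$SL_3$, {\it SIGMA} {\bf 14} (2018), 015.
\bibitem{MP} O. Mathieu, G. Papadopoulo, A character formula for a family of
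simple modular representations of $GL_n$, {\it Comment. Math. Helv.}
{\bf 74} (1999).
\bibitem{S0} V.\,V. Shchigolev, On the stabilization problem for submodules of
Specht modules, {\it J. Algebra} {\bf 251} (2002).
\bibitem{S} V.\,V. Shchigolev, Finite basis property for some classes of
irreducible representations of the symmetric groups, arXiv:math/0301039.
\bibitem{S1} V.\,V. Shchigolev, On some extensions of completely splittable
modules, {\it Izv. Math.} {\bf 68} (2004).
\bibitem{S2} V.\,V. Shchigolev, On extensions and branching rules for modules
close to completely splittable, arXiv:math/0408164.
\end{thebibliography}

\end{document}
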